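\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}[conjecture]{Problem}

\title{Cycles of all short lengths in degree-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is \emph{degree $k$-critical} if it has $(k-1)n-\binom k2+1$ edges and none of its proper induced subgraphs has minimum degree at least $k$. Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp conjectured in 1988 that large degree 3-critical graphs contain cycles of every short length. Narins, Pokrovskiy, and Szab\'o refuted this. We show that the failure is confined to $k=3$ and to isolated lengths:
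\begin{itemize}
\item for every $k\ge4$, every $n$-vertex degree $k$-critical graph contains cycles of all lengths from $3$ to $\Omega_k(\log n)$;
\item every $n$-vertex degree 3-critical graph contains a cycle of length $\ell$ or $\ell+1$, for each $\ell$ from $3$ to $\Omega(\log n)$;
\item the original conjecture holds for degree 3-critical graphs in which all vertices but one have degree $n^{o(1)}$.
\end{itemize}
The logarithmic ranges are optimal up to a constant factor. The second result shows that asymptotically at least half of all short lengths occur, and this proportion is best possible.
\end{abstract}

\section{Introduction}

A good deal is known about patterns among the cycle lengths of a sparse graph. Bondy and Vince~\cite{BV} showed that minimum degree 3 forces two cycles whose lengths differ by one or two. Verstra\"ete~\cite{Ver}, Sudakov and Verstra\"ete~\cite{SV}, and Liu and Montgomery~\cite{LM} found long runs of consecutive even lengths in graphs of large average degree. Such results cannot prescribe an individual length, because the girth may be arbitrarily large. To force a cycle of a given length with only linearly many edges, one needs a hypothesis of another kind.

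Criticality is a natural candidate. For $k\ge3$, a graph on $n\ge k+1$ vertices is \emph{degree $k$-critical} if it has $(k-1)n-\binom k2+1$ edges and none of its proper induced subgraphs has minimum degree at least $k$. This is the least number of edges that guarantees a subgraph of minimum degree at least $k$. The case $k=3$ was first studied by Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp~\cite{EFGS}, and the general notion is due to Bollob\'as and Brightwell~\cite{BB}. Having found cycles of lengths 3, 4, and 5, the authors of~\cite{EFGS} proposed the following.

\begin{conjecture}[\cite{EFGS}]\label{conj}
There is a function $C(n)\to\infty$ such that every $n$-vertex degree 3-critical graph contains cycles of all lengths $3,4,\dots,C(n)$.
\end{conjecture}

Narins, Pokrovskiy, and Szab\'o~\cite{NPS} showed that the length 6 also occurs when $n\ge6$, but they constructed arbitrarily large degree 3-critical graphs without a cycle of length 23. They then asked how much of Conjecture~\ref{conj} survives. One of their questions concerns the total number of cycle lengths. On this, Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite{DKMMZ} proved that every degree $k$-critical graph has at least $\frac{\log n}{3+\log k}-2$ distinct cycle lengths.\footnote{Logarithms are to base 2 unless another base is shown.} Their theorem does not say which lengths these are.

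Our first result is that the analogue of Conjecture~\ref{conj} is true for every larger value of $k$.

\begin{theorem}\label{thm:k}
Fix $k\ge4$. Every $n$-vertex degree $k$-critical graph contains a cycle of length $\ell$ for every integer $\ell$ with $3\le\ell\le(\frac13-o(1))\log_{k-1}n$.
\end{theorem}

The logarithmic order is best possible, as a standard example shows (cf.~\cite{BB}). Take a rooted tree whose non-leaves have degree $k$ and whose leaves all have depth $h$, and join every leaf to every vertex of a clique of size $k-1$. This graph is degree $k$-critical and has no cycle longer than $(k-1)(2h+2)=O_k(\log n)$.

For $k=3$, the following replacement for Conjecture~\ref{conj} was suggested in~\cite{NPS} and raised again in~\cite{DKMMZ}.

\begin{problem}[{\cite[Problem 6.1]{NPS}}]\label{prob}
Is there a function $C(n)\to\infty$ such that every $n$-vertex degree 3-critical graph contains cycles of all even lengths from $4$ to $2C(n)$?
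\end{problem}

We do not settle Problem~\ref{prob}, but our second result comes within one of every length it asks for.

\begin{theorem}\label{thm:3}
Every $n$-vertex degree 3-critical graph contains a cycle of length $\ell$ or $\ell+1$ for every integer $\ell$ with $3\le\ell\le(\frac13-o(1))\log n$.
\end{theorem}

Thus, if a short length is missing, both neighbouring lengths are present. This determines the proportion of short lengths that must occur. It contrasts with the behaviour of leaf-to-leaf paths in the trees behind the counterexamples, whose short lengths can have vanishing density~\cite{DKMMZ}.

\begin{corollary}\label{cor:density}
Let $f(N)$ be the largest integer such that every sufficiently large degree 3-critical graph has at least $f(N)$ distinct cycle lengths not exceeding $N$. Then
\[\lfloor N/2\rfloor-1\le f(N)\le N/2+O(N^{0.91}).\]
\end{corollary}

The upper bound is obtained by combining constructions from~\cite{NPS} and~\cite{DKMMZ}. The counterexamples in~\cite{NPS} have exactly two vertices of degree greater than 3. Our last result shows that every counterexample needs two vertices of large degree.

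\begin{theorem}\label{thm:degree}
Let $G$ be an $n$-vertex degree 3-critical graph with diameter $D$ and second largest degree $\Delta$. Then $G$ contains a cycle of length $\ell$ for every integer $\ell$ with $3\le\ell\le\max\{D,\log_\Delta n\}+1$.
\end{theorem}

The proofs of Theorems~\ref{thm:k} and~\ref{thm:3} have two ingredients. The first concerns graphs built from a clique by repeatedly adding vertices with $k-1$ neighbours. A rerouting argument shows that in such a graph a suitable vertex $y$ of the clique is joined to almost every other vertex by a path of one and the same length, up to an error of one when $k=3$. The rerouting is of the kind familiar from shortest pairs of disjoint paths~\cite{Suu}, and it extends an argument for binary trees in~\cite[Lemma 3.1]{NPS}.

The second ingredient is structural. Comparing two different ways of dismantling a degree $k$-critical graph, we show that a large tree of vertices of degree $k$ is attached to a graph of the above form, and that this tree can be entered from $y$. We walk a prescribed distance along the tree and return to $y$ by a path of the common length. If this always fails, a periodicity argument in the spirit of~\cite{BS,Ver} shows that $y$ is adjacent to many consecutive vertices of the walk, which again gives the required cycle.

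\subsection{Notation}

Graphs are finite and simple. We write $d_G(u,v)$ for distance in $G$, $e(X)$ for the number of edges spanned by $X$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. We identify a set of vertices with the subgraph it induces when no confusion can arise. The length $e(P)$ of a path $P$ is its number of edges, and $P[u,v]$ is the subpath between $u$ and $v$. Intervals $[i,j]$ consist of integers, and $[j]=[1,j]$.

Throughout, $k\ge3$ is fixed and $\tau(m)=(k-1)m-\binom k2$. To treat both main theorems at once, we say that a path or cycle has \emph{length about $m$} if its length is $m$, or if $k=3$ and its length is $m-1$. So for $k\ge4$ this means length exactly $m$.

\subsection{Organization}

Section~\ref{sec:paths} constructs paths of prescribed length and proves Theorem~\ref{thm:degree}. Section~\ref{sec:low} studies the vertices of degree $k$. Theorems~\ref{thm:k} and~\ref{thm:3} and Corollary~\ref{cor:density} are proved in Section~\ref{sec:cycles}, and Section~\ref{sec:conclusion} discusses what remains open.

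\section{Finding paths of prescribed length}\label{sec:paths}

\subsection{Peeling orders}\label{sec:peel}

We begin with some standard facts; see~\cite{LW} for degenerate graphs and~\cite{EFGS,DKMMZ} for the orderings of degree-critical graphs.

A \emph{peeling order} of a graph is an ordering of its vertices in which every vertex has at most $k-1$ later neighbours. If a graph has no subgraph of minimum degree at least $k$, we obtain a peeling order by repeatedly deleting a vertex of degree at most $k-1$, making any choices we like. Counting later neighbours shows that a graph with a peeling order and $m\ge k-1$ vertices has at most $\tau(m)$ edges. We call it \emph{tight} if equality holds.

In every peeling order of a tight graph, the last $k-1$ vertices form a clique and every other vertex has exactly $k-1$ later neighbours. A clique arising in this way is called a \emph{base}. If there are at least $k$ vertices, then the last $k$ form a clique and can be permuted freely, so any $k-1$ of them form a base.

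Now let $G$ be degree $k$-critical on $n$ vertices. Every proper induced subgraph of $G$ has a peeling order, but $G$ does not, since it has $\tau(n)+1$ edges. Hence $G$ has minimum degree at least $k$. Call a vertex \emph{low} if its degree in $G$ is exactly $k$. For each vertex $v$, the graph $G-v$ has a vertex of degree less than $k$, so
\begin{equation}\label{eq:low}
\text{every vertex of $G$ has a low neighbour.}
\end{equation}
In particular, at least $n/k$ vertices are low. (See Zhan~\cite{Zhan} for sharp bounds in a wider class of graphs.)

If $u$ is low, then $G-u$ is tight. A \emph{peeling of $G$ from $u$} consists of $u$ followed by a peeling order of $G-u$. If $U$ is a non-empty initial segment of a peeling and omits at least $k-1$ vertices, then $G-U$ is tight, and each vertex of $U$ other than $u$ has exactly $k-1$ later neighbours.

\subsection{Rerouting a path through a new vertex}

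For a set $A$ of vertices, an \emph{$A$-path} is a path with at least one edge that meets $A$ precisely in its two ends.

\begin{lemma}\label{lem:reroute}
Let $J$ be a graph, let $A\subseteq V(J)$, and let $u\in V(J)\setminus A$. If $u$ has two neighbours, each lying on an $A$-path of length at most $m$, then $u$ lies on an $A$-path of length at most $m+2$.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be the two neighbours. We may assume that neither of their $A$-paths contains $u$. Let $\delta(v)$ be the distance from $v$ to $A$ in $J-u$, and assume by symmetry that $\delta(p)\ge\delta(p')$. If $\delta(p)=0$, then $pup'$ is a suitable path. Otherwise $p$ is an internal vertex of its $A$-path $P$.

Let $Q$ be a shortest path from $p'$ to $A$ in $J-u$, and let $r$ be its first vertex in $V(P)\cup A$. Every vertex of $Q$ other than $p'$ has $\delta$-value less than $\delta(p)$, so $r\ne p$. If $r\in V(P)$, put $r'=r$; otherwise let $r'$ be either end of $P$. In both cases $\delta(r')=\delta(r)$, and hence
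\[e(P[p,r'])\ge\delta(p)-\delta(r)\ge\delta(p')-\delta(r)=e(Q[p',r]).\]
Replace $P[p,r']$ by the path $pup'$ followed by $Q[p',r]$. The result is an $A$-path through $u$ of length at most $e(P)+2$.
\end{proof}

We will use this in the following form.

\begin{lemma}\label{lem:closure}
Let $J$ be a graph with an ordering of its vertices, let $A\subseteq V(J)$, and suppose that no $A$-path has length $m$ or $m+1$. Suppose also that every vertex of $A$, and every vertex with fewer than two later neighbours, lies on an $A$-path of length less than $m$. Then every vertex of $J$ lies on such a path.
\end{lemma}

\begin{proof}
Otherwise, let $u$ be the last vertex that does not. Then $u\notin A$, and $u$ has two later neighbours. By Lemma~\ref{lem:reroute}, it lies on an $A$-path of length at most $m+1$. This length must be less than $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
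Take a peeling of $G$, and let $A$ consist of its last three vertices. Then $A$ is a triangle, and every other vertex has at least two later neighbours. Suppose that $G$ has no cycle of length $\ell$, where $\ell\ge4$. An $A$-path can be closed by one or by two edges of the triangle, so none has length $\ell-2$ or $\ell-1$. The edges of the triangle are $A$-paths of length $1<\ell-2$. By Lemma~\ref{lem:closure}, every vertex lies on an $A$-path of length at most $\ell-3$.

Every vertex is therefore within distance $(\ell-3)/2$ of $A$, which gives $D\le\ell-2$. Next, let $v$ be a vertex of maximum degree. Each other vertex can follow its $A$-path in a direction avoiding $v$, so it is within distance $\ell-3$ of $A\setminus\{v\}$ in $G-v$. As $\Delta\ge3$, we obtain
\[n\le1+3(1+\Delta+\dots+\Delta^{\ell-3})<\Delta^{\ell-1}.\]
Thus $\ell>\max\{D,\log_\Delta n\}+1$.
\end{proof}

\subsection{Paths starting in a base}

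The next lemma is the heart of the argument. Its point is that the upper end of the range of lengths does not depend on the target $q$.

\begin{lemma}\label{lem:edge}
Let $J$ be a graph with an ordering whose last two vertices $x,y$ are adjacent and in which every other vertex has at least two later neighbours. Let $M=\max_{u\ne x}d_{J-x}(y,u)$. If $q\in V(J)\setminus\{y\}$ and $m$ is an integer with
\[d_{J-y}(x,q)\le m\le M+1,\]
then $J$ contains a $(y,q)$-path of length $m$ or $m+1$.
\end{lemma}

\begin{proof}
The ordering shows that $J-x$ and $J-y$ are connected, so all these distances are finite. Suppose that there is no such path. Let $P_0$ consist of the edge $yx$ and a shortest $(x,q)$-path in $J-y$. Then $e(P_0)\le m+1$, and so $e(P_0)\le m-1$. Since $P_0$ contains $x$, $y$, and $q$, Lemma~\ref{lem:closure} applies with $A=\{y,q\}$. Hence every vertex lies on a $(y,q)$-path of length at most $m-1\le M$. Fix $u\ne x$ with $d_{J-x}(y,u)=M$.

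\medskip\noindent\textbf{Case 1:} $q=x$.
A $(y,x)$-path through $u$ needs at least $M$ edges to reach $u$ and at least one more to reach $x$. This is a contradiction, so the lemma holds whenever $q=x$.

\medskip\noindent\textbf{Case 2:} $q\ne x$.
We first find an $(x,q)$-path $P$ in $J-y$ that contains $u$ and has length at most $m-2$. If $u=q$, take $P=P_0-y$. Otherwise, a $(y,q)$-path through $u$ of length at most $m-1$ reaches $u$ in fewer than $M$ steps. It must therefore visit $x$ before $u$, and we let $P$ be its part from $x$ to $q$.

Let $w$ be the vertex of $P-x$ that comes last in the ordering, and let $J'$ be induced by the vertices after $w$. Then $J'$ satisfies the hypothesis of the lemma and meets $P$ only in $x$. Put $M'=\max_{v\in V(J')\setminus\{x\}}d_{J'-x}(y,v)$. The vertex $w$ has a neighbour in $J'-x$, and $P-x$ contains both $u$ and $w$, so
\[M\le M'+1+(e(P)-1)=M'+e(P).\]
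Thus $m'=m-e(P)$ satisfies $2\le m'\le M'+1$. By Case 1, the graph $J'$ has a $(y,x)$-path of length $m'$ or $m'+1$. Appending $P$ gives a $(y,q)$-path of length $m$ or $m+1$, a contradiction.
\end{proof}

Let $J$ be a tight graph with base $B$. For $b\in B$, let $\rho(b)$ be the greatest distance from $b$ to a vertex in the graph $J-(B\setminus\{b\})$. This graph is connected, because every vertex outside $B$ has a later neighbour in it. When $k\ge4$, a spare vertex of the base removes the error of one in Lemma~\ref{lem:edge}.

\begin{lemma}\label{lem:base}
Let $J$ be a tight graph with base $B$, let $x,y\in B$ be distinct, and put $Z=B\setminus\{x\}$. If $q\in V(J)\setminus Z$ and $m$ is an integer with
\[d_{J-Z}(x,q)+1\le m\le\rho(y)+2,\]
then $J$ contains a $(y,q)$-path of length about $m$.
\end{lemma}

\begin{proof}
Obtain $J^*$ from $J-Z$ by adding a vertex $y^*$ adjacent to all common neighbours of $Z$. These include $x$. Order $J^*$ by following a peeling order of $J$ with base $B$ and finishing with $x,y^*$.

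Consider a vertex $v$ of $J-B$, and recall that $|Z|=k-2$. If $v$ is adjacent to all of $Z$, then its later neighbours in $J^*$ are $y^*$ and one vertex of $J-Z$. If not, it has at least $(k-1)-(k-3)=2$ later neighbours in $J-Z$. So Lemma~\ref{lem:edge} applies to $J^*$, with $y^*$ in the role of $y$. Replacing $y^*$ by $y$ turns any path starting at $y^*$ in $J^*-x$ into a path in $J-(B\setminus\{y\})$, so the parameter $M$ of that lemma is at least $\rho(y)$. We obtain a $(y^*,q)$-path in $J^*$ of length $m-1$ or $m$.

Replacing $y^*$ by $y$ gives a path of the same length in $J$. This suffices unless $k\ge4$ and the length is $m-1$. In that case, choose $z\in Z\setminus\{y\}$ and replace $y^*$ by the edge $yz$ instead.
\end{proof}

\begin{corollary}\label{cor:radius}
Let $\ell\ge4$, and let $J$ be a tight graph with base $B$ and no cycle of length about $\ell$. Then $\rho(y)\le\ell-4$ for every $y\in B$.
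\end{corollary}

\begin{proof}
Otherwise, choose $x\in B\setminus\{y\}$ and apply Lemma~\ref{lem:base} with $q=x$ and $m=\ell-1$. The resulting path has at least two edges, and the edge $xy$ closes it to a cycle of length about $\ell$.
\end{proof}

\section{The vertices of degree $k$}\label{sec:low}

In this section, $G$ is a degree $k$-critical graph with vertex set $V$ and $n$ vertices. A \emph{low component} is a component of the subgraph induced by the low vertices. We study these by running two peelings against each other, using the following identity.

\begin{lemma}\label{lem:count}
Let $U,Y\subseteq V$ be disjoint sets such that $G-U$ and $G-Y$ are tight, and put $R=V\setminus(U\cup Y)$. Then $e(R)=\tau(|R|)+e(U,Y)-1$.
\end{lemma}

\begin{proof}
We have $e(G-U)+e(G-Y)=e(G)+e(R)-e(U,Y)$. Now use $e(G)=\tau(n)+1$ and $\tau(n-|U|)+\tau(n-|Y|)=\tau(n)+\tau(|R|)$.
\end{proof}

\subsection{A single component}

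Our first aim is to show that a low component is attached to a tight graph and can be reached from two vertices of a base.

\begin{lemma}\label{lem:attach}
Let $F$ be a connected set of at least two low vertices with $|V\setminus F|\ge k-1$. Suppose that $F$ is a low component or that $|V\setminus F|=k-1$. Then $F$ induces a tree, and one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $F$ induces a path, and some vertex of $G$ is adjacent to all of $F$.
\item There are vertex-disjoint induced subgraphs $T$ and $R$, where $T$ is a tree and $R$ is tight, such that:
\begin{itemize}
\item some base of $R$ contains distinct vertices $b_1,b_2$, where $b_1$ has a neighbour $w_1\in T$ and $b_2$ has a neighbour $w_2\in F$;
\item either $T=F$, or $T$ is obtained from $F$ by adding $w_1$ as a leaf;
\item all neighbours of vertices of $F$ lie in $T\cup R$.
\end{itemize}
\end{enumerate}
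\end{lemma}

\begin{proof}
Order $F$ so that each vertex after the first has an earlier neighbour. This is an initial segment of a peeling of $G$. Hence $H=G-F$ is tight, and each vertex of $F$ after the first has exactly one earlier neighbour. So $F$ induces a tree.

If every vertex of $H$ has a neighbour in $F$, then (ii) holds with $T=F$ and $R=H$. Assume otherwise. Then $|H|>k-1$, so $F$ is a low component, and $H$ contains a low vertex by~\eqref{eq:low}. Construct a peeling order $\sigma$ of $H$ by deleting a low vertex whenever one can be deleted. Here, as always, ``low'' refers to the degree in $G$. Let $u$ be the first low vertex in $\sigma$. It has no neighbour in $F$.

Now peel $G$ from $u$. No vertex of $F$ can be deleted before one of its neighbours, so some vertex with a neighbour in $F$ is deleted before any vertex of $F$. Let $w_1$ be the first such vertex, and let $Y$ be the initial segment ending with $w_1$. Then $w_1$ is not low, and it is the only vertex of $Y$ with a neighbour in $F$. That neighbour has $k-1$ further neighbours, all outside $Y$. Consequently $G-Y$ is tight, and $w_1$ has exactly $k-1$ neighbours outside $Y$. Put $R=H-Y$. By Lemma~\ref{lem:count},
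\begin{equation}\label{eq:R}
e(R)=\tau(|R|)+e(F,Y)-1.
\end{equation}

\noindent\textbf{Case 1:} $|R|\le k-2$.
Each leaf of $F$ has $k-1$ neighbours in $R\cup\{w_1\}$. So $|R|=k-2$, and each leaf is adjacent to all of $R\cup\{w_1\}$. Since $\tau(k-2)=\binom{k-2}2-1$, equation~\eqref{eq:R} gives $e(F,Y)\le2$. Thus $F$ is a path whose internal vertices are not adjacent to $w_1$. Having degree $k$, these vertices are adjacent to all of $R$, and (i) holds.

\medskip\noindent\textbf{Case 2:} $|R|\ge k-1$.
Now $e(R)\le\tau(|R|)$, so~\eqref{eq:R} shows that $R$ is tight and $e(F,Y)=1$. The restriction of $\sigma$ to $R$ is a peeling order; let $K$ be its base. Every vertex of $R\setminus K$ has $k-1$ later neighbours in $R$, and hence has no later neighbour in $Y$.

Every vertex of $Y$ has degree at least $k$ in $H$. (For $w_1$, this is because it is not low and has only one neighbour in $F$.) So the first vertex of $Y$ in $\sigma$ has an earlier neighbour $c$, which must belong to $K$. Therefore
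\begin{equation}\label{eq:order}
\text{in $\sigma$, all of $R\setminus K$ precedes $c$, and $c$ precedes all of $Y$.}
\end{equation}
It follows that there are no edges between $R\setminus K$ and $Y$. In particular, $w_1$ has $k-2\ge1$ neighbours in $K$. Let $b_1$ be one of them, and let $T$ be the tree induced by $F\cup\{w_1\}$. It remains to find $b_2$.

If $R=K$, take a leaf of $F$ not adjacent to $w_1$. It is adjacent to all of $K$, so any $b_2\in K\setminus\{b_1\}$ will do.

Otherwise, let $b_2$ be the last vertex of $R\setminus K$ in $\sigma$. Some base of $R$ contains both $b_1$ and $b_2$, since they are among the last $k$ vertices of $R$. Suppose that $b_2$ has no neighbour in $F$. By~\eqref{eq:low}, it has a low neighbour in $H$. By~\eqref{eq:order} and the choice of $u\in Y$, that neighbour comes after $b_2$ in $\sigma$, and it can be deleted as soon as $b_2$ has been. Our rule for $\sigma$ then makes the successor of $b_2$ low, so this successor is $u$. But $c$ lies strictly between $b_2$ and $u$, a contradiction.
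\end{proof}

\subsection{The number of components}

We next show that if a short cycle length is missing, then there are few low components. The reason is that a peeling crosses a small cut whenever it enters a new one.

\begin{lemma}\label{lem:cut}
Fix a peeling of $G$. Let $u$ be the first vertex of its low component in this peeling, and suppose that $u$ is neither the first vertex of the peeling nor one of the last $k-1$. Let $U$ be the set of vertices before $u$. Then $G-U$ has a base $B$, and there is a vertex $b\in B$, such that:
\begin{enumerate}[label=(\roman*)]
\item every vertex outside $U$ with a neighbour in $U$ belongs to $B\cup\{u\}$;
\item each of $u$ and $b$ has exactly one neighbour in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $u$ has exactly $k-1$ later neighbours, so it has exactly one neighbour $p\in U$. By the choice of $u$, the vertex $p$ is not low.

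Start a second peeling of $G$ from $u$. The first vertex of $U$ in this peeling has an earlier neighbour, and it has at least two if it is $p$. So some vertex other than $u$ with a neighbour in $U$ is deleted before any vertex of $U$. Let $b$ be the first such vertex, let $Y$ be the initial segment ending with $b$, and put $R=V\setminus(U\cup Y)$. At most two neighbours of $p$ lie in $Y$, so $|V\setminus Y|\ge k$ and $G-Y$ is tight. Since $e(U,Y)\ge2$, Lemma~\ref{lem:count} gives $e(R)>\tau(|R|)$. Hence $|R|\le k-2$.

Each vertex of $Y\setminus\{b\}$ has exactly $k-1$ neighbours in $G-U$ that come later in the second peeling. These vertices therefore begin a peeling order of the tight graph $G-U$, and none of them is among its last $k-1$ vertices. It follows that $B=R\cup\{b\}$ has exactly $k-1$ vertices and is a base of $G-U$. Property (i) holds by the choice of $b$. Finally, $b$ has exactly $k-1$ neighbours outside $Y$, of which $k-2$ lie in $R$, and (ii) follows.
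\end{proof}

\begin{lemma}\label{lem:few}
If $\ell\ge4$ and $G$ has no cycle of length about $\ell$, then $G$ has at most $\ell^{k+2}$ low components.
\end{lemma}

\begin{proof}
Fix a peeling, and let $u_1,\dots,u_s$ be the vertices to which Lemma~\ref{lem:cut} applies, listed in order. Let $U_i,B_i,b_i$ be the corresponding objects. There are at most $s+k$ low components, so it suffices to prove that $s<\ell^{k+1}$. Suppose not.

We claim that for each $r\in[0,k+1]$ there are an interval $[i,j]\subseteq[s]$ with at least $\ell^{k+1-r}$ elements and $r$ vertices outside $U_j$, each with a neighbour in $U_i$. For $r=k+1$ this contradicts Lemma~\ref{lem:cut}(i), since $U_i\subseteq U_j$.

The claim is clear for $r=0$. Suppose that it holds for some $r\le k$, and note that then $i<j$. The graph $G-U_i$ is tight with base $B_j$: we may delete $U_j\setminus U_i$ in the original order and then peel $G-U_j$ down to $B_j$. By Corollary~\ref{cor:radius}, it contains a path of length less than $\ell$ from $u_i$ to $b_j$ avoiding $B_j\setminus\{b_j\}$. Let $Q$ be the part of this path from $u_i$ to its first vertex outside $U_j$. That vertex is $u_j$ or $b_j$, so it has only one neighbour in $U_j$.

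For $v\in V(Q)$, let $\lambda(v)$ be the least $h\in[i+1,j]$ with $v\in U_h$, or $j+1$ if there is none. Along $Q$, this value goes from $i+1$ to $j+1$. So some edge $pp'$ of $Q$ satisfies
\[\lambda(p')-\lambda(p)\ge\frac{j-i}{\ell-1}\ge\ell^{k-r}.\]
Put $i'=\lambda(p)$ and $j'=\lambda(p')-1$. Then $[i',j']\subseteq[i,j]$ has at least $\ell^{k-r}$ elements. The $r$ old vertices and the vertex $p'$ all lie outside $U_{j'}$ and have neighbours in $U_{i'}$. Moreover, $p'$ is not one of the old vertices. Indeed, either $p'\in U_j$, or $p'$ is the end of $Q$ and its only neighbour in $U_j$ is $p\notin U_i$. This proves the claim for $r+1$.
\end{proof}

\section{Cycles in degree $k$-critical graphs}\label{sec:cycles}

\subsection{Finding a cycle of given length}

We can now prove an explicit statement that contains both main theorems.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\ell\ge4$. Every degree $k$-critical graph on more than $6k\ell^{k+2}(k-1)^{3\ell}$ vertices contains a cycle of length about $\ell$.
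\end{theorem}

\begin{proof}
Suppose that $G$ is a counterexample on $n$ vertices. At least $n/k$ vertices are low, so by Lemma~\ref{lem:few} some low component has more than $6(k-1)^{3\ell}$ vertices. Let $F$ be this component if it omits at least $k-1$ vertices of $G$. Otherwise, let $F$ be a connected subset of it of size $n-k+1$. In either case $|F|>6(k-1)^{3\ell}$, and Lemma~\ref{lem:attach} applies. Its first outcome gives a cycle of length $\ell$. We therefore have $T,R,b_1,b_2,w_1,w_2$ as in the second, and a base $B$ of $R$ containing $b_1$ and $b_2$.

\medskip\noindent\textbf{Choosing a tight subgraph.}
The tree $T$ has maximum degree at most $k$, so a ball of radius $3\ell$ in $T$ has at most $3(k-1)^{3\ell}$ vertices. Hence some vertex $w_3$ is at distance more than $3\ell$ in $T$ from both $w_1$ and $w_2$. Let $S$ be the smallest subtree containing $w_1,w_2,w_3$, and let $J$ be the subgraph of $G$ induced by $(T\setminus S)\cup R$.

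Order $T\setminus S$ by increasing distance from $S$ in $T$, and continue with a peeling order of $R$ ending in $B$. Each vertex of $T\setminus S$ belongs to $F$ and has exactly $k-1$ later neighbours. So $J$ is tight with base $B$. From now on, $\rho$ refers to $J$ and $B$.

Write $\{x,y\}=\{b_1,b_2\}$ with $\rho(x)\le\rho(y)$, choosing $y=b_2$ in the event of a tie. Put
\[Z=B\setminus\{x\}\qquad\text{and}\qquad d=\ell-4-\rho(x).\]
By Corollary~\ref{cor:radius}, we have $0\le d\le\ell-4$. Apply Lemma~\ref{lem:base} with $m=\rho(x)+2$ and $m=\rho(x)+1$. It shows that every $q\in V(J)\setminus Z$ is joined to $y$ in $J$ by a path of length about $\ell-2-d$ and by a path of length about $\ell-3-d$.

\medskip\noindent\textbf{Walking along the tree.}
Let $v_1v_2\dots$ be the path in $S$ from $w_1$ to $w_3$ if $y=b_1$, and from $w_2$ to $w_3$ if $y=b_2$. Let $I$ be the set of $i\in[3\ell]$ such that $v_i$ is adjacent to $y$. Then $1\in I$. We claim that
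\begin{equation}\label{eq:block}
\text{if $i\in I$, $j\in[3\ell]$, and $|i-j|\in\{d,d+1\}$, then all neighbours of $v_j$ in $J$ lie in $Z$.}
\end{equation}
Indeed, a neighbour $q\in V(J)\setminus Z$ would give a path $yv_i\dots v_jq$ of length $d+2$ or $d+3$ with interior outside $J$. One of the two $(y,q)$-paths above would close it to a cycle of length about $\ell$.

Call $j\in[2,3\ell]$ \emph{good} if $v_j$ has degree two in $S$, and \emph{bad} otherwise. For good $j$, the vertex $v_j$ belongs to $F$ and has exactly $k-2$ neighbours in $J$. Since $|Z|=k-2$ and $y\in Z$, statement~\eqref{eq:block} yields the following rule:
\begin{equation}\label{eq:spread}
\text{if $i\in I$, $j$ is good, and $|i-j|\in\{d,d+1\}$, then $j\in I$.}
\end{equation}

\noindent\textbf{Passing a bad index.}
We next find $i\in I$ such that $i+1,\dots,i+\ell-2$ are all good. As $S$ has at most three leaves, there is at most one bad index. We may take $i=1$ unless there is a bad index $c\le\ell-1$. In that case, $w_1,w_2,w_3$ are the three leaves of $S$.

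This forces $d\ge1$. For if $d=0$, then $\rho(x)=\ell-4\ge\rho(y)$ by Corollary~\ref{cor:radius}, so there was a tie and $v_1=w_2\in F$. Being a leaf of $S$, this vertex has $k-1$ neighbours in $J$, contrary to~\eqref{eq:block} with $i=j=1$.

Let $i_0$ be the largest element of $I$ smaller than $c$. At least one of $i_0+d$ and $i_0+d+1$ is good; call it $i$. Then $i\in I$ by~\eqref{eq:spread}, and $i>c$ by the choice of $i_0$. Since $i\le c+d\le2\ell$, the indices $i+1,\dots,i+\ell-2$ are good, as required.

\medskip\noindent\textbf{Closing the cycle.}
Suppose that $i+h\in I$, where $0\le h\le\ell-3-d$. Applying~\eqref{eq:spread} with a step of size $d+1$ forwards, and then with a step of size $d$ backwards, gives $i+h+d+1\in I$ and $i+h+1\in I$. By induction, starting from $h=0$, we reach $h=\ell-3-d$ and conclude that $i+\ell-2\in I$. But then $yv_iv_{i+1}\dots v_{i+\ell-2}y$ is a cycle of length $\ell$, a contradiction.
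\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:k} and~\ref{thm:3}]
The bound in Theorem~\ref{thm:main} is satisfied whenever $\ell\le\frac13\log_{k-1}n-C_k\log\log n$, for a suitable constant $C_k$ and all large $n$. Theorem~\ref{thm:k} follows, since the last $k$ vertices of a peeling supply a triangle. For Theorem~\ref{thm:3}, apply Theorem~\ref{thm:main} with $k=3$ and with $\ell+1$ in place of $\ell$.
\end{proof}

\subsection{Graphs with few odd cycle lengths}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
For the lower bound, apply Theorem~\ref{thm:3} to the pairs $\{3,4\},\{5,6\},\dots$. For the upper bound, it suffices to construct arbitrarily large degree 3-critical graphs with $O(N^{0.91})$ odd cycle lengths up to $N$. We quote two constructions.

First, let $a_1,\dots,a_t$ be positive integers with $a_i\equiv i\pmod2$. Narins, Pokrovskiy, and Szab\'o~\cite[Lemmas 2.1 and 2.2]{NPS} associate with this sequence a degree 3-critical graph on at least $t$ vertices. Each of its odd cycles has length at most $2\max_i a_i+3$, or length $a_i+a_j+(j-i)+3$ for some $i<j$.

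Second, for each $r\ge1$, Di Braccio et al.~\cite[Section 3.2]{DKMMZ} construct sets $U,V\subseteq\mathbb Z$ with $U-V=[13^r]$, $U+V\subseteq[13^r]$, and $|U+V|=10^r$.

Take the least $r\ge1$ with $(169/10)^r\ge N$, and put $p=13^r-1$. For $i\in[p]$, write $i=u_i-v_i$ with $u_i\in U$ and $v_i\in V$, and set $a_i=u_i+v_i$. Extend $(a_i)$ periodically to any length $t$. Since $p$ is even, $a_i\equiv i\pmod2$ for all $i$. Modulo $p$, every number $(a_j+j)+(a_i-i)$ is twice an element of $U+V$. The number of odd cycle lengths up to $N$ is therefore at most
\[2\cdot13^r+3+10^r(N/p+1)=O(13^r)=O(N^{0.91}).\qedhere\]
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that the statement conjectured by Erd\H{o}s, Faudree, Gy\'arf\'as, and Schelp holds for all $k\ge4$, and holds up to an error of one for $k=3$. The main remaining question is Problem~\ref{prob}. The assumption $k\ge4$ enters our proof only in the last step of Lemma~\ref{lem:base}, where a spare base vertex corrects the length of a path. The graphs with no cycle of length 23 show that no such correction is possible for all lengths when $k=3$. A positive answer to Problem~\ref{prob} will therefore need an argument that distinguishes even lengths from odd ones. By Theorems~\ref{thm:3} and~\ref{thm:degree}, a large graph missing a fixed even length $\ell$ must contain cycles of lengths $\ell-1$ and $\ell+1$, have diameter at most $\ell-2$, and have two vertices of degree greater than $n^{1/(\ell-1)}$.

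We have not tried to optimize the constant $\frac13$, and it would be interesting to find the true range.

\begin{problem}
For $k\ge4$, determine the supremum $c_k$ of all $c$ such that every sufficiently large $n$-vertex degree $k$-critical graph contains cycles of all lengths from $3$ to $c\log_{k-1}n$.
\end{problem}

Theorem~\ref{thm:k} and the example following it give $\frac13\le c_k\le2(k-1)$. One may likewise ask whether Theorem~\ref{thm:3} extends to all $\ell\le(4-o(1))\log n$. By the construction of Bollob\'as and Brightwell~\cite{BB}, this would be best possible.

\begin{thebibliography}{99}

\bibitem{BB} B.~Bollob\'as and G.~Brightwell. Long cycles in graphs with no subgraphs of minimal degree 3. \emph{Annals of Discrete Mathematics}, 43:47--53, 1989.

\bibitem{BS} J.~A. Bondy and M.~Simonovits. Cycles of even length in graphs. \emph{Journal of Combinatorial Theory, Series B}, 16:97--105, 1974.

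\bibitem{BV} J.~A. Bondy and A.~Vince. Cycles in a graph whose lengths differ by one or two. \emph{Journal of Graph Theory}, 27:11--15, 1998.

\bibitem{DKMMZ} F.~Di~Braccio, K.~Katsamaktsis, J.~Ma, A.~Malekshahian, and Z.~Zhao. Leaf-to-leaf paths and cycles in degree-critical graphs. arXiv:2504.11656, 2025.

\bibitem{EFGS} P.~Erd\H{o}s, R.~J. Faudree, A.~Gy\'arf\'as, and R.~H. Schelp. Cycles in graphs without proper subgraphs of minimum degree 3. \emph{Ars Combinatoria}, 25B:195--201, 1988.

\bibitem{LW} D.~R. Lick and A.~T. White. $k$-degenerate graphs. \emph{Canadian Journal of Mathematics}, 22:1082--1096, 1970.

\bibitem{LM} H.~Liu and R.~Montgomery. A solution to Erd\H{o}s and Hajnal's odd cycle problem. \emph{Journal of the American Mathematical Society}, 36:1191--1234, 2023.

\bibitem{NPS} L.~Narins, A.~Pokrovskiy, and T.~Szab\'o. Graphs without proper subgraphs of minimum degree 3 and short cycles. \emph{Combinatorica}, 37:495--519, 2017.

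\bibitem{SV} B.~Sudakov and J.~Verstra\"ete. Cycle lengths in sparse graphs. \emph{Combinatorica}, 28:357--372, 2008.

\bibitem{Suu} J.~W. Suurballe. Disjoint paths in a network. \emph{Networks}, 4:125--145, 1974.

\bibitem{Ver} J.~Verstra\"ete. On arithmetic progressions of cycle lengths in graphs. \emph{Combinatorics, Probability and Computing}, 9:369--373, 2000.

\bibitem{Zhan} X.~Zhan. A proof of Bickle's conjecture on collapsible graphs. arXiv:2608.15629, 2026.

\end{thebibliography}

\end{document}
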